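\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Extension of Precoloured Matchings in Planar Graphs\\ without Discharging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni proved that in a
  planar graph of maximum degree~$\Delta$, a precoloured matching extends to a
  proper $(\Delta+1)$-edge-colouring if $\Delta\ge17$, and a precoloured
  distance-$3$ matching extends to a proper $\Delta$-edge-colouring if
  $\Delta\ge23$. We give one short proof of both theorems, which also lowers
  the thresholds to~$16$ and~$17$. It quotes nothing beyond the standard
  bounds on the number of edges in planar and bipartite planar graphs.
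\end{abstract}

\section{Introduction}

Suppose that some edges of a graph~$G$ have been properly coloured from a
palette $[K]=\{1,\dots,K\}$. We call these edges \emph{precoloured} and the
others \emph{uncoloured}. The precolouring \emph{extends} if it is the
restriction of a proper edge-colouring of~$G$ with colours in~$[K]$. Graphs
are finite and simple throughout. A \emph{distance-$t$ matching} is a set of
edges any two of which are more than~$t$ apart in the line graph, so the
cases $t=1$ and $t=2$ are matchings and induced matchings.

Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni~\cite{EGHKPS}
conjectured that Vizing's theorem survives the precolouring of any induced
matching. Their most substantial evidence concerns planar graphs of maximum
degree~$\Delta$. For $\Delta\ge17$ they showed that, with $\Delta+1$ colours,
every precoloured matching extends, whether induced or
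not~\cite[Thm.~10]{EGHKPS}. For $\Delta\ge23$ they showed that $\Delta$
colours suffice for distance-$3$ matchings~\cite[Thm.~11]{EGHKPS}. The two
theorems have separate discharging proofs, each several pages long. Our aim is
to replace both by a single count.

\subsection{Main Results}\label{sub:main}

We prove the two theorems in slightly stronger forms.

\begin{theorem}\label{thm:matching}\mbox{}\\*
  In a planar graph of maximum degree $\Delta\ge16$, every precolouring of a
  matching from the palette $[\Delta+1]$ extends.
\end{theorem}

\begin{theorem}\label{thm:distant}\mbox{}\\*
  In a planar graph of maximum degree $\Delta\ge17$, every precolouring of a
  distance-$3$ matching from the palette $[\Delta]$ extends.
\end{theorem}

\noindent
To avoid giving the same argument twice, we state exactly what it needs. When
the palette is $[\Delta+k]$, call a vertex \emph{heavy} if more than~$k$
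precoloured edges are incident with it.

\begin{theorem}\label{thm:general}\mbox{}\\*
  Let $\Delta,k,p\ge0$ and $r\ge1$ be integers with $\Delta+k\ge p+r+14$.
  Let~$G$ be a planar graph of maximum degree at most~$\Delta$, some of whose
  edges are properly precoloured from $[\Delta+k]$. If every uncoloured edge
  is adjacent to at most~$p$ precoloured edges, and every vertex has at
  most~$r$ heavy neighbours, then the precolouring extends.
\end{theorem}

\noindent
For Theorem~\ref{thm:matching}, take $(k,p,r)=(1,2,1)$: an edge is adjacent to
at most two edges of a matching, and no vertex is heavy. For
Theorem~\ref{thm:distant}, take $(k,p,r)=(0,1,2)$: an edge is adjacent to at
most one edge of a distance-$3$ matching, and the heavy neighbours of any
vertex are ends of one and the same matching edge. Table~\ref{tab:cases}
records these choices and two others.

\begin{table}[ht]
  \centering
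  \begin{tabular}{cp{62mm}lll}
    \toprule
    & Precoloured edges & Palette & $(k,p,r)$ & Range\\
    \midrule
    1. & matching & $[\Delta+1]$ & $(1,2,1)$ & $\Delta\ge16$\\
    2. & distance-$3$ matching & $[\Delta]$ & $(0,1,2)$ & $\Delta\ge17$\\
    3. & subgraph of maximum degree $\le k$ & $[\Delta+k]$ & $(k,2k,1)$ &
    $\Delta\ge k+15$\\
    4. & induced matching covering at most $\Delta-15$ neighbours of each
    vertex & $[\Delta]$ & $(0,1,\Delta-15)$ & $\Delta\ge16$\\
    \bottomrule
  \end{tabular}
  \caption{Special cases of Theorem~\ref{thm:general}.}\label{tab:cases}
\end{table}

The idea is to count in the graph of \emph{uncoloured} edges only, after
setting aside its vertices of degree at most~$2$. In a minimal counterexample,
planarity forces many edges to meet these vertices
(Section~\ref{sec:count}), whereas minimality allows only a few
(Section~\ref{sec:proof}).

\subsection{Further Background}\label{sub:background}

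The simplest earlier proof that we know of the theorem for matchings is due to
Harrelson, McDonald and Puleo~\cite{HMP}. They obtained line~3 of
Table~\ref{tab:cases} for $k\ge1$ and $\Delta\ge k+16$, in list form, as well
as lower thresholds for larger palettes, which we do not recover. Their proof
applies the strengthening by Borodin, Kostochka and Woodall~\cite{BKW} of
Galvin's theorem~\cite{Gal} to a nested family of bipartite subgraphs, four of
them in the case of a matching. The resulting inequalities then feed a
discharging argument on vertices, faces and a global pot. It does not cover
Theorem~\ref{thm:distant}. The proof below needs neither these list colouring
theorems nor discharging, and it never refers to a face.

The reductions we use are not new. Deleting an edge of small degree sum is
standard. Excluding alternating even cycles, and then counting the edges of
the remaining forest, goes back to Borodin; it appears in the short proof by
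Cohen and Havet~\cite{CH} and in~\cite{EGHKPS}. The closest relative of our
counting lemma is also due to Borodin: a planar graph of minimum degree at
least~$2$ has an edge of degree sum at most~$15$, or a cycle on which every
second vertex has degree~$2$. (See Cranston and West~\cite{CW} for a
discharging proof.) Theorem~\ref{thm:matching} could be derived by applying
that result to the uncoloured edges, but we do not rely on it. Our
contribution is the passage to the uncoloured graph together with the direct
count of Lemma~\ref{lem:count}, whose quantitative form handles all lines of
Table~\ref{tab:cases} at once.

We do not revisit the non-planar results of~\cite{EGHKPS}. Those on bipartite
multigraphs and on Shannon's bound are already derived there in a few lines
from~\cite{BKW}, and Puleo~\cite{Pul} has a short proof of the one on avoiding
prescribed colours. For progress on the general conjecture,
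see~\cite{GK,CCJQS}.

\section{A Counting Lemma}\label{sec:count}

By Euler's formula, a planar graph on $n\ge1$ vertices has fewer than~$3n$
edges, and at most~$2n$ if it is bipartite. We use each bound once. For
disjoint vertex sets $X$ and~$Y$, write $e(X,Y)$ for the number of edges
between them.

\begin{lemma}\label{lem:count}\mbox{}\\*
  Let $w\ge17$, and let~$H$ be a planar graph with at least one edge, such
  that $d(u)+d(v)\ge w$ for every edge~$uv$. Let~$X$ be the set of vertices of
  degree at most~$2$, and~$Y$ the set of their neighbours. Then $X$ and~$Y$
  are disjoint, and
  \[e(X,Y)>(w-14)\,|Y|.\]
\end{lemma}

\begin{proof}
  Let~$S$ be the set of vertices of degree $3$, $4$ or~$5$, and~$B$ the set of
  vertices of degree at least~$12$. All neighbours of vertices in $X\cup S$
  lie in~$B$. In particular, $Y\subseteq B$ is disjoint from~$X$, and $H-X$
  has at least one vertex.

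  The edges between $S$ and~$B$ form a bipartite planar graph, so
  $\sum_{v\in S}d(v)\le2|S|+2|B|$. As $6-d\le3(d-2)$ for $d\ge3$, this gives
  \begin{equation}\label{eq:small}
    \sum_{v\in S}\bigl(6-d(v)\bigr)\le3\sum_{v\in S}\bigl(d(v)-2\bigr)\le6|B|.
  \end{equation}
  The planar graph $H-X$ has degree sum $\sum_{v\notin X}d(v)-e(X,Y)$, and
  this is less than six times its number of vertices. Vertices outside
  $X\cup S\cup B$ have degree at least~$6$, so by~\eqref{eq:small},
  \[e(X,Y)>\sum_{v\notin X}\bigl(d(v)-6\bigr)
  \ge\sum_{v\in B}\bigl(d(v)-6\bigr)-6|B|
  =\sum_{v\in B}\bigl(d(v)-12\bigr).\]
  Every term of the last sum is non-negative, and those with $v\in Y$ are at
  least $(w-2)-12$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

Fix $\Delta,k,p,r$, and take a counterexample~$G$ with as few uncoloured edges
as possible. Let~$H$ consist of the uncoloured edges and their ends; it has at
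least one edge. Deleting uncoloured edges preserves the hypotheses, so the
precolouring extends to $G-F$ for every non-empty $F\subseteq E(H)$.

Consequently, each edge~$uv$ of~$H$ is adjacent in~$G$ to at least $\Delta+k$
edges, as otherwise a colouring of $G-uv$ would leave a colour free for~$uv$.
At most~$p$ of those edges are precoloured, and therefore
\[d_H(u)+d_H(v)\ge\Delta+k-p+2\ge r+16.\]
Apply Lemma~\ref{lem:count} to~$H$ with $w=r+16$. With $X$, $Y$ and
$e(\cdot,\cdot)$ all taken in~$H$, we get
\begin{equation}\label{eq:many}
  e(X,Y)>(r+2)\,|Y|.
\end{equation}

Let $X_0$ be the set of vertices in~$X$ that are not heavy. Each $x\in X_0$
has $d_H(x)=2$, since if it were on just one edge of~$H$, that edge would be
adjacent in~$G$ to at most $k+(\Delta-1)$ edges.

We claim that the edges of~$H$ between $X_0$ and~$Y$ form a forest. Suppose
that they contain a cycle~$C$, necessarily even, and extend the precolouring
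to $G-E(C)$. An edge of~$C$ meets at most~$k$ coloured edges at its end
in~$X_0$ and at most $\Delta-2$ at its end in~$Y$. So we can give it a list of
two colours that appear at neither end. If all these lists are equal, alternate
the two colours around~$C$. Otherwise, name the edges $e_1,\dots,e_m$ in cyclic
order so that the list of~$e_1$ has a colour missing from the list of~$e_m$.
Use that colour on~$e_1$, and colour $e_2,\dots,e_m$ in turn from their lists,
each differently from its predecessor. Either way the precolouring extends
to~$G$, a contradiction that proves the claim.

This forest has $2|X_0|$ edges, so $2|X_0|\le|X_0|+|Y|$, and hence
$e(X_0,Y)=2|X_0|\le2|Y|$. Each vertex of~$Y$ has at most~$r$ heavy neighbours,
so $e(X\setminus X_0,Y)\le r|Y|$. Adding the two bounds
contradicts~\eqref{eq:many}.\hspace*{\fill}$\Box$

\section{Conclusion}\label{sec:conclusion}

The proof only counts the colours that an edge cannot use, and it needs
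planarity only for~$H$. Thus, as with the theorem of~\cite{HMP}, the palette
may be replaced by arbitrary lists of $\Delta+k$ colours on the edges, and only
the uncoloured edges need form a planar graph.

We have chosen brevity over the best constants. For instance, one more
application of the bipartite bound proves Lemma~\ref{lem:count} for $w=16$.
Redefine~$B$ as the set of vertices of degree at least~$11$, and let~$B'$
consist of those of degree at least~$13$. We still have
$\sum_{v\in S}(d(v)-2)\le2|B|$. Likewise, the number~$n_3$ of vertices of
degree~$3$ satisfies $3n_3\le2n_3+2|B'|$. Hence
\[\sum_{v\in S}\bigl(6-d(v)\bigr)\le
\sum_{v\in S}\bigl(d(v)-2\bigr)+2n_3\le2|B|+4|B'|.\]
Using this in place of~\eqref{eq:small}, and noting that the vertices of~$Y$
have degree at least~$14$, we find
\[e(X,Y)>\sum_{v\in B\setminus B'}\bigl(d(v)-8\bigr)+
\sum_{v\in B'}\bigl(d(v)-12\bigr)\ge2|Y|.\]
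So $r=0$ is allowed in Theorem~\ref{thm:general}, and
Theorem~\ref{thm:matching} holds for $\Delta=15$ too. We do not know the
smallest valid threshold in either of Theorems~\ref{thm:matching}
and~\ref{thm:distant}.

Finally, it was noted in~\cite{EGHKPS} that $\Delta$ colours are not enough
for a star with every edge subdivided once, if all the outer edges are
precoloured alike. In that example an induced matching covers all~$\Delta$
neighbours of the centre. The bound $\Delta-15$ in line~4 of
Table~\ref{tab:cases} is therefore optimal up to an additive constant, and it
would be interesting to determine the best one.

\begin{thebibliography}{99}

\bibitem{BKW}
O.~V. Borodin, A.~V. Kostochka and D.~R. Woodall.
List edge and list total colourings of multigraphs.
\emph{J. Combin. Theory Ser.~B}, 71:184--204, 1997.

\bibitem{CCJQS}
Y.~Cao, G.~Chen, G.~Jing, X.~Qi and S.~Shan.
Precoloring extension of Vizing's Theorem for multigraphs.
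arXiv:2204.01074.

\bibitem{CH}
N.~Cohen and F.~Havet.
Planar graphs with maximum degree $\Delta\ge9$ are
$(\Delta+1)$-edge-choosable --- a short proof.
\emph{Discrete Math.}, 310:3049--3051, 2010.

\bibitem{CW}
D.~W. Cranston and D.~B. West.
An introduction to the discharging method via graph coloring.
\emph{Discrete Math.}, 340:766--793, 2017. arXiv:1306.4434.

\bibitem{EGHKPS}
K.~Edwards, A.~Gir\~ao, J.~van den Heuvel, R.~J. Kang, G.~J. Puleo and
J.-S. Sereni.
Extension from precoloured sets of edges.
\emph{Electron. J. Combin.}, 25(3):P3.1, 2018. arXiv:1407.4339.

\bibitem{Gal}
F.~Galvin.
The list chromatic index of a bipartite multigraph.
\emph{J. Combin. Theory Ser.~B}, 63:153--158, 1995.

\bibitem{GK}
A.~Gir\~ao and R.~J. Kang.
A precolouring extension of Vizing's theorem.
arXiv:1611.09002.

\bibitem{HMP}
J.~Harrelson, J.~McDonald and G.~J. Puleo.
List-edge-colouring planar graphs with precoloured edges.
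\emph{European J. Combin.}, 75:55--65, 2019. arXiv:1709.04027.

\bibitem{Pul}
G.~J. Puleo.
On an edge precoloring conjecture.
arXiv:1512.04618.

\end{thebibliography}

\end{document}
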